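\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,xspace}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\EX}{\mathbb{E}}
\DeclareMathOperator{\PR}{\mathbb{P}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\minset}{\textsc{MinSet}\xspace}
\newcommand{\maxset}{\textsc{MaxSet}\xspace}
\newcommand{\mincover}{\textsc{MinCover}\xspace}
\newcommand{\setcover}{\textsc{SetCover}\xspace}
\newcommand{\fs}{\mathcal{S}}
\newcommand{\bigO}{\mathcal{O}}

\title{Tight Bounds for Set Selection under\\ Explorable Stochastic Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
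\maketitle

\begin{abstract}
In the set selection problem, we have to find the cheapest of $m$ sets of uncertain values, together with its total value, using few queries. Megow and Schl\"oter gave an $\bigO(\frac1\tau\log^2m)$-competitive algorithm for independent values that each lie in the upper half of their interval with probability at least $\tau$. The constant in their bound depends on the numbers in the input. We give a deterministic polynomial-time algorithm with competitive ratio $\bigO(\frac1\tau\log m)$ and an absolute constant. For $\tau$ bounded away from one, we prove a matching lower bound that holds even for randomized algorithms with unlimited running time and known distributions. Finally, we determine the optimal ratio of deterministic algorithms with unlimited running time, up to a constant factor, for every $\tau\in(0,1]$. The upper bounds extend to covering problems with uncertain coefficients.
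\end{abstract}

\section{Introduction}

An instance of the \emph{set selection problem} (\minset) under explorable uncertainty consists of intervals $I_1,\dots,I_n$ and a family $\fs$ of $m\ge2$ sets of intervals. Each interval hides a value $w_i\in I_i$, which can be learned by a \emph{query}. An interval is either open, $I_i=(L_i,U_i)$, or trivial, in which case $L_i=U_i=w_i$. Writing $w(S)=\sum_{I_i\in S}w_i$, the task is to query adaptively until the value $w^*=\min_{S\in\fs}w(S)$ and a set attaining it are known.

If an adversary chooses the values, then a deterministic algorithm may need $\Omega(n)$ times more queries than necessary, even for two disjoint sets~\cite{EHK16}. Megow and Schl\"oter~\cite{MS23} therefore introduced a stochastic model. The values are independent, their distributions are unknown, and the quality of the intervals is measured by the \emph{balancing parameter}
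\[
\tau=\min_i\PR\bigl[w_i\ge\tfrac12(L_i+U_i)\bigr]>0 .
\]
Let $\ALG$ be the number of queries of an algorithm, and let $\OPT$ be the smallest number of queries that solves the instance in hindsight. The algorithm is \emph{$\rho$-competitive} if $\EX[\ALG]\le\rho\cdot\EX[\OPT]$ on every instance.

The main result of~\cite{MS23} (Theorem~5.1) is a polynomial-time algorithm with competitive ratio $\bigO(\frac1\tau\log^2m)$, provided that the numerical data are regarded as constant. In general, both logarithms also depend on the ratio between the largest numbers in the instance and the shortest nonzero interval length. To our knowledge, this is still the best bound. The known lower bounds are $2/\tau$ for deterministic algorithms and, unless $\mathrm{P}=\mathrm{NP}$, $\Omega(\log m)$ for polynomial-time algorithms. Megow and Schl\"oter asked whether the second logarithm is needed, whether the numerical dependence can be avoided, and which ratio is possible in exponential time. We answer these three questions.

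\subsection{Covering with an Unknown Target}\label{sec:model}

As in~\cite{MS23}, we treat \minset as a covering problem. Our algorithms work in the following more general model.

A \emph{covering instance} has items $[n]=\{1,\dots,n\}$ with query costs $c_i>0$, and a family $\fs$ of $m\ge2$ constraints. We know an offset $L_S$ for every constraint and a bound $u_{S,i}\ge0$ for every constraint and item. Querying $i$ reveals coefficients $a_{S,i}\in[0,u_{S,i}]$ for all $S\in\fs$. The vectors $(a_{S,i})_{S\in\fs}$ of different items are independent. The entries of one vector may be correlated in any way. For $Q\subseteq[n]$ we write
\[
\bar Q=[n]\setminus Q,\qquad a_S(Q)=\sum_{i\in Q}a_{S,i},\qquad L_S(Q)=L_S+a_S(Q),
\]
and we abbreviate other sums over items in the same way.

\begin{definition}
A constraint $S$ is \emph{deficient at $(Q,w)$} if $L_S(Q)<w$ and $u_S(\bar Q)>0$.
\end{definition}

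There is a \emph{target} $w^*$, which may be unknown and may depend on all coefficients. A set $Q$ is \emph{feasible} if no constraint is deficient at $(Q,w^*)$. We assume that the coefficients of the items in $Q$ suffice to decide, in polynomial time, whether $Q$ is feasible. An algorithm queries until its query set is feasible. Now $\ALG$ denotes the cost of this set, and $\OPT$ denotes the minimum cost of a feasible set. Taking minima over all pairs with $u_{S,i}>0$, we define
\[
\tau=\min_{S,i}\PR\bigl[a_{S,i}\ge\tfrac12u_{S,i}\bigr]
\qquad\text{and}\qquad
\mu=\min_{S,i}\frac{\EX[a_{S,i}]}{u_{S,i}}\ \ge\ \frac\tau2 .
\]

To obtain \minset, take unit costs and $L_S=\sum_{I_i\in S}L_i$. Let $u_{S,i}=U_i-L_i$ and $a_{S,i}=w_i-L_i$ if $I_i\in S$, and let both be zero otherwise. Then $Q$ is feasible if and only if $L_S(Q)\ge w^*$ for all $S$, which is equivalent to solving \minset~\cite[Appendix~B]{MS23}. Feasibility is easy to test: it holds exactly when some set minimizing $L_S(Q)$ has no unqueried open interval. Negating all values gives the maximization variant \maxset. Taking $w^*=0$ and $L_S=-b_S$ gives the problem \mincover of~\cite[Section~4.2]{MS23}, in which each constraint has a known demand $b_S$ and must be covered as far as possible.

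\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) is a deterministic polynomial-time algorithm for \minset with competitive ratio
\[
\bigO\Bigl(\frac{\log m}{\mu}\Bigr)\subseteq\bigO\Bigl(\frac{\log m}{\tau}\Bigr).
\]
The hidden constant is absolute, and the algorithm needs to know neither $\tau$ nor $\mu$. The same bound holds for all covering instances, with arbitrary query costs. For \mincover, the earlier logarithmic bound~\cite[Theorem~4.2]{MS23} depends on the numerical data and assumes that the values used by a greedy algorithm are balanced. We only need an assumption on the individual coefficients.

The bound is tight. For $\tau$ bounded away from one, every algorithm has ratio $\Omega(\frac1\tau\log m)$, even if it is randomized, has unlimited time and knows the distributions (Theorem~\ref{thm:lb-random}). Thus the two lower bounds of~\cite{MS23} multiply, and no complexity assumption is needed. For $\tau$ close to one, tightness in polynomial time follows from the \setcover reduction of~\cite[Appendix~C]{MS23} and the hardness result of~\cite{DS14}, because that reduction can be run with fixed values in the upper halves of the intervals.

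Unlimited time does help when $\tau$ approaches one. We show that the optimal ratio of deterministic algorithms is
\[
\Theta\left(\frac{\ln m}{\min\{\ln\frac1{1-\tau},\ \ln\ln m\}}\right)
\]
for all $\tau\in(0,1]$ and all sufficiently large $m$ (Theorem~\ref{thm:exp}). This is $\Theta(\frac1\tau\log m)$ for $\tau\le\frac12$, and $\Theta(\log m/\log\log m)$ for $\tau=1$.

Both upper bounds come from one dichotomy. Fix a guess for $\OPT$, and pretend that all unqueried coefficients are as large as possible. If the residual covering program has a solution with only small entries, then we can scale it up and cover every constraint many times over, which absorbs unfavorable query results. If it has none, then duality gives a distribution on the items under which every cheap feasible set has substantial mass, and we can charge queries to $\OPT$. Since $w^*$ is unknown, we apply the second case just above the highest target for which the first case holds. The median of these targets over time turns out to be an upper bound on $w^*$ that we can reach cheaply.

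\subsection{Further Previous Work}

\paragraph{Query problems.}
Erlebach, Hoffmann and Kammer~\cite{EHK16} studied adversarial set selection, and Schl\"oter~\cite{Sch25} studied the offline version of the related knapsack problem. For pairwise disjoint sets, the ratio $2/\tau$ of~\cite{MS23} is optimal among deterministic algorithms. Al-Thani and Nagarajan~\cite{AN25} search for an approximate minimum of single random values, and compare with the best policy rather than with hindsight. Large gaps between these two benchmarks are known for Boolean function evaluation~\cite{AHKU13}.

Raising charges on items and buying an item once it is paid for goes back to Bar-Yehuda and Even~\cite{BE81}. It was used for priced queries by Charikar et al.~\cite{CFGKRS02}, and Cicalese and Laber~\cite{CL08} choose the charging rates by a linear program so that every certificate is charged. Our charging process is of this kind. What we add is its combination with the dichotomy above and with the median of the targets.

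\paragraph{Covering problems.}
We truncate coefficients at the residual demand, as in the knapsack-cover inequalities of Carr et al.~\cite{CFLP00}. Kolliopoulos and Young~\cite{KY05} used these inequalities, with a separate treatment of large and small variables, to get an $\bigO(\log m)$-approximation for covering programs with known coefficients. Our rounding step is a standard derandomization in the style of Young~\cite{You95}. Goemans and Vondr\'ak~\cite{GV06} consider stochastic covering with known distributions and compare with the best policy. Our lower bounds use a variant of the partition systems of Lund and Yannakakis~\cite{LY94} and Feige~\cite{Fei98}.

\subsection{Outline}

Section~\ref{sec:lb} contains the lower bounds. Section~\ref{sec:framework} develops the charging process. We combine it with a linear program in Section~\ref{sec:poly} to prove the main theorem, and with the integer hull of that program in Section~\ref{sec:exp} to settle the case of unlimited running time.

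\section{Lower Bounds}\label{sec:lb}

The two bounds of this section concern \minset with unit costs and place no restriction on the running time. Throughout, $m_0$ is a sufficiently large absolute constant.

\begin{theorem}\label{thm:lb-random}
Let $m\ge m_0$ and $0<\tau\le1-1/\ln m$. There is an instance with at most $m$ sets and balancing parameter $\tau$ on which every randomized algorithm has competitive ratio $\Omega(\ln m/\ln\frac1{1-\tau})$, even if the distributions are known.
\end{theorem}

\begin{theorem}\label{thm:lb-det}
For $m\ge m_0$, every deterministic algorithm has competitive ratio $\Omega(\ln m/\ln\ln m)$ on instances with at most $m$ sets and $\tau=1$.
\end{theorem}

Both proofs use the following set system. A \emph{part} is a pair $(b,j)\in[t]\times[k]$, and it \emph{covers} the points $z\in[k]^t$ with $z_b=j$. The $k$ parts with first entry $b$ form \emph{block} $b$. Each block covers all points. The lemma says that a cheap cover has to use most of some block.

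\begin{lemma}\label{lem:partition}
For positive integers $k,t,r$ and $0<\eta\le\frac12$, there is a set $Z\subseteq[k]^t$ with $|Z|\le\lceil tk\,\eta^{-2r}\rceil$ and the following property. Every collection of at most $rk$ parts that contains at most $(1-\eta)k$ parts of each block leaves a point of $Z$ uncovered.
\end{lemma}

\begin{proof}
Fix such a collection, and let $f_b\le1-\eta$ be the fraction of block $b$ that it contains. By concavity of the logarithm, $1-f_b\ge\eta^{f_b/(1-\eta)}\ge\eta^{2f_b}$. A uniformly random point is therefore uncovered with probability $\prod_b(1-f_b)\ge\eta^{2r}$. If $Z$ consists of $\lceil tk\,\eta^{-2r}\rceil$ independent random points, the collection covers $Z$ with probability at most $e^{-tk}$. A union bound over the at most $2^{tk}$ collections finishes the proof.
\end{proof}

In the first construction, some block is likely to be a valid query set, but such blocks are too rare for an algorithm to find one.

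\begin{proof}[Proof of Theorem~\ref{thm:lb-random}]
Let $\sigma=\max\{1,\lfloor\frac1{2\tau}\rfloor\}$ and $q=(1-\tau)^\sigma$. If $\tau\le\frac12$, then $\frac14\le\sigma\tau\le\frac12$ and so $\frac12\le q\le\frac45$. Otherwise $q=1-\tau$. In both cases, $1/\ln m\le q\le\frac45$. Set
\[
\eta=\frac q4,\quad
k=1+\Bigl\lceil\frac{32\ln\ln m}{q}\Bigr\rceil,\quad
r=\Bigl\lfloor\frac{\ln m}{4\ln(1/\eta)}\Bigr\rfloor,\quad
d=rk,\quad
t=\bigl\lceil(1-q)^{-k}\ln(d+1)\bigr\rceil .
\]
For $m\ge m_0$ we have $r\ge1$ and $d\le(\ln m)^3$. Since $(1-q)^{-k}\le e^{3qk}$, we also have $t\le(\ln m)^{\bigO(1)}$. The set $Z$ of Lemma~\ref{lem:partition} has at most $\lceil tk\sqrt m\rceil$ points, so $(d+1)|Z|+1\le m$.

\textbf{The instance.}
Create a bundle of $\sigma$ intervals for each part, and $d+1$ further \emph{reserve bundles} of $\sigma'$ intervals each. All these intervals equal $(0,\frac32)$. Independently, each is \emph{high}, with value $1$, with probability $\tau$, and has value $\frac1{2n}$ otherwise. For each $z\in Z$ and each reserve bundle, there is a set consisting of that bundle and the bundles of all parts that cover $z$. One more set consists of the trivial interval $\{1\}$.

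Let $G$ be the event that every reserve bundle contains a high interval. Since $n$ grows only linearly with $\sigma'$, we can choose $\sigma'$ so large that $G$ fails with probability at most $1/n\le1/4$. If $G$ holds, then $w^*=1$, and a query set is feasible exactly when it contains a high interval from each set other than the trivial one.

\textbf{The optimum.}
Call a part \emph{dead} if its bundle has no high interval. This happens with probability $q$. Under $G$, we have $\OPT\le d+1$, and $\OPT\le k$ if some block has no dead part. The probability that every block has a dead part is at most $\exp(-t(1-q)^k)\le\frac1{d+1}$. Hence $\EX[\OPT]\le k+2\le2k$.

\textbf{The algorithm.}
Call a block \emph{rich} if it has fewer than $\eta k$ dead parts. Suppose that $G$ holds and that the algorithm stops after finding at most $d$ high intervals. Then it has found none in some reserve bundle, so the parts in which it has found one cover $Z$. By Lemma~\ref{lem:partition}, one of these parts belongs to a rich block.

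Consider a moment at which the algorithm finds its first high interval in some block. Given the history, the other $k-1$ parts of the block are dead independently, each with probability at least $q$. As $\eta k\le q(k-1)/2$, the Chernoff bound shows that the block is rich with probability at most $e^{-q(k-1)/8}\le(\ln m)^{-4}$. The probability that one of the first $d$ such blocks is rich is thus at most $1/\ln m\le1/4$.

It follows that the algorithm finds more than $d$ high intervals with probability at least $\frac12$. Each query finds one with probability $\tau$, regardless of the past. Therefore $\EX[\ALG]\ge d/(2\tau)$, and the ratio is at least $r/(4\tau)$. For $\tau\le\frac12$, the theorem follows from $1/\eta\le8$ and $\tau\le\ln\frac1{1-\tau}$. For $\tau>\frac12$, it follows from $\ln(1/\eta)\le3\ln\frac1{1-\tau}$.
\end{proof}

If $\tau=1$, then no query can be nearly useless. We replace useless queries by chains of shrinking intervals, in which each query closes only a constant fraction of the remaining gap.

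\begin{proof}[Proof of Theorem~\ref{thm:lb-det}]
Fix an integer $r\ge2$. Let $t=r^2$, let $\mathcal H$ be the family of all $2r$-element subsets of $[t]$, and let $k=|\mathcal H|\le r^{4r}$. Take $Z$ from Lemma~\ref{lem:partition} with $\eta=\frac12$.

Each part is an interval $(0,\frac32)$ with value $1$. For each $h\in\mathcal H$, there is a \emph{chain} of $rk+1$ intervals. Its $j$-th interval is $(0,\frac72\cdot3^{-j})$ and will have either the \emph{small} value $2\cdot3^{-j}$ or the \emph{large} value $3\cdot3^{-j}$. All these values lie in the upper halves of their intervals. For $h\in\mathcal H$ and $z\in Z$, the set $S_{h,z}$ consists of chain $h$ and the parts $(b,z_b)$ with $b\notin h$. One more set consists of the trivial interval $\{1\}$. There are $k|Z|+1\le r^{12r}$ sets, so we can take $r=\Omega(\ln m/\ln\ln m)$.

Run the algorithm until it stops or has made $rk$ queries, answering every chain query with the small value. Let $Q$ be the queried set. Give all other chain intervals their large value, and let the distributions be point masses on the resulting values. Then $\tau=1$.

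Suppose that $Q$ contains $q_h$ intervals of chain $h$. The first large value of this chain occurs at a position $j\le q_h+1$, and the values up to this position sum to $(1-3^{-(j-1)})+3\cdot3^{-j}=1$. Thus $w^*=1$. Moreover, for any block $b$, we get a feasible set by taking the $k$ parts of $b$ and these prefixes of all chains $h\ni b$. Averaging over $b$ gives
\[
\OPT\le k+\frac{2r}{t}\sum_{h\in\mathcal H}(q_h+1)\le k+\frac2r(rk+k)\le4k .
\]
On the other hand, at most $2r$ blocks have more than $k/2$ parts in $Q$. Choose $h\in\mathcal H$ containing all of them. By Lemma~\ref{lem:partition}, the queried parts of the blocks outside $h$ leave some $z\in Z$ uncovered. Hence $L_{S_{h,z}}(Q)<\sum_{j\ge1}2\cdot3^{-j}=1$, and $Q$ is infeasible. We conclude that $\ALG>rk\ge\frac r4\OPT$.
\end{proof}

\section{Algorithmic Framework}\label{sec:framework}

We now consider a covering instance, scaled so that every positive $u_{S,i}$ is at least one. All our algorithms test feasibility at the start and after each query, and they stop as soon as the test succeeds. Ratios $a_{S,i}/u_{S,i}$ with $u_{S,i}=0$ are read as zero.

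\subsection{Residual Covering Programs}

Let $S$ be deficient at $(Q,w)$. We define $T_S(Q,w)$ as the smallest number in $\{1,2,4,\dots\}$ that is at least $\min\{w-L_S(Q),\,u_S(\bar Q)\}$. The \emph{contribution} of an item $i\in\bar Q$ to $S$ is
\[
v_{S,i}(Q,w)=\min\Bigl\{1,\frac{u_{S,i}}{T_S(Q,w)}\Bigr\}.
\]
We omit $(Q,w)$ when it is clear from the context.

\begin{lemma}\label{lem:basic}
Let $S$ be deficient at $(Q,w)$.
\begin{enumerate}
\item[(a)] If $w\le w^*$ and $O$ is feasible, then $v_S(O\setminus Q)\ge\frac12$.
\item[(b)] If $v_S(\bar Q)>1$ and $R\subseteq\bar Q$ satisfies $\sum_{i\in R}v_{S,i}\,a_{S,i}/u_{S,i}\ge1$, then $L_S(Q\cup R)\ge w$.
\item[(c)] If $Q_0\subseteq Q$ and $w_0\ge w$, then $S$ is deficient at $(Q_0,w_0)$, and $v_{S,i}(Q,w)\ge v_{S,i}(Q_0,w_0)$ for all $i\in\bar Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $O$ is feasible, either $u_S(O\setminus Q)=u_S(\bar Q)$ or $u_S(O\setminus Q)\ge a_S(O\setminus Q)\ge w^*-L_S(Q)$. So $u_S(O\setminus Q)$ is at least the minimum in the definition of $T_S$. Being positive, it is also at least one. Hence $u_S(O\setminus Q)\ge T_S/2$, which gives the claim.

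(b) From $v_S(\bar Q)>1$ we get $u_S(\bar Q)>T_S$, and therefore $T_S\ge w-L_S(Q)$. Summing $a_{S,i}\ge T_S\,v_{S,i}\,a_{S,i}/u_{S,i}$ over $R$ gives $a_S(R)\ge T_S$.

(c) Both $w-L_S(Q)$ and $u_S(\bar Q)$ can only grow when $w$ increases or $Q$ shrinks.
\end{proof}

Fix a guess $k$ for $\OPT$, and define
\[
P^{\mathrm{LP}}(Q,w)=\Bigl\{x\in[0,1]^{\bar Q}\ :\ \sum_ic_ix_i\le k,\quad\sum_iv_{S,i}x_i\ge\tfrac12\ \text{ for all $S$ deficient at }(Q,w)\Bigr\}.
\]
Let $P^{\mathrm{IP}}(Q,w)$ be the convex hull of its integer points. In the rest of this section, $P$ is either one of these two families of polytopes, and $\varepsilon\in(0,\frac12)$ is fixed.

\begin{definition}
A number $w$ is \emph{spread} at $Q$ if $P(Q,w)$ contains a point whose coordinates are all at most $\varepsilon$. For infeasible $Q$, the \emph{level} $\ell(Q)$ is the largest spread number.
\end{definition}

To see that the level exists, consider the \emph{breakpoints} $L_S(Q)$ and $L_S(Q)+2^j$, for all $S$ with $u_S(\bar Q)>0$ and all integers $0\le j\le\lceil\log_2u_S(\bar Q)\rceil$. The polytope $P(Q,w)$ is constant on each interval $(w',w'']$ between consecutive breakpoints, and also beyond the last breakpoint. The first breakpoint is spread, since no constraint is deficient there. Beyond the last one, there is a deficient constraint with $v_S(\bar Q)\le1$, so no such number is spread. Thus $\ell(Q)$ exists and is a breakpoint.

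Let $P^+$ be the polytope $P(Q,w)$ for $w$ slightly larger than $\ell(Q)$. If $P^+$ is nonempty, then the minimax theorem gives
\begin{equation}\label{eq:minimax}
\max_y\ \min_{x\in P^+}\ \sum_iy_ix_i=\min_{x\in P^+}\ \max_i\ x_i>\varepsilon,
\end{equation}
where $y$ ranges over the probability vectors on $\bar Q$. Let $y(Q)$ be a maximizer. If $P^+$ is empty, let $y(Q)$ be any probability vector on $\bar Q$.

For $P=P^{\mathrm{LP}}$, we can compute $\ell(Q)$ and $y(Q)$ in polynomial time. There are polynomially many breakpoints, and for each of them the right-hand side of~\eqref{eq:minimax} is a linear program, whose dual yields the vector $y$.

\subsection{The Charging Process}

The \emph{charging process} runs in continuous time. Every item starts with charge zero. While the queried set is $Q$, the charge of each $i\in\bar Q$ grows at rate $y_i(Q)$. When the charge of $i$ reaches $c_i$, the process queries $i$ and recomputes the rates. An algorithm may pause the process to make other queries. We write $Q_s$ for the set of all items queried by time $s$.

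\begin{lemma}\label{lem:charging}
The queries made by the charging process up to time $D$ cost at most $D$. For every realization with $\OPT\le k$, the total time during which $\ell(Q_s)<w^*$ is at most $k/\varepsilon$.
\end{lemma}

\begin{proof}
The total charge grows at rate one, which proves the first claim. For the second, let $O$ be feasible with $c(O)\le k$. If $\ell(Q_s)<w^*$, then Lemma~\ref{lem:basic}(a) shows that the indicator vector of $O\setminus Q_s$ lies in $P^+$. By~\eqref{eq:minimax}, the total charge of $O$ then grows at a rate greater than $\varepsilon$. But this charge never exceeds $c(O)\le k$.
\end{proof}

A \emph{window} is an interval of time. Its \emph{median level} is the largest number $\theta$ such that $\ell(Q_s)\ge\theta$ holds for at least half of the window. We will use the following consequence of the definition:
\begin{equation}\label{eq:median}
\text{if $\theta<w^*$, then $\ell(Q_s)<w^*$ for more than half of the window.}
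\end{equation}

\section{\minset in Polynomial Time}\label{sec:poly}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that satisfies
\[
\EX[\ALG]\le\frac{2304\ln(33m)}{\mu}\cdot\EX[\OPT]
\]
on every covering instance with $\mu>0$. In particular, its competitive ratio for \minset is $\bigO(\frac1\tau\log m)$.
\end{theorem}

We prove the theorem for Algorithm~\ref{alg:poly}, and we make no effort to optimize the constant. The algorithm has two parameters, which it finds by doubling: the guess $k$ and a \emph{redundancy} $r$. We call an iteration of the outer loop a \emph{round}, and an iteration of the inner loop an \emph{attempt}. An attempt first determines a median level $\theta$ and then tries to raise all constraints to it. It \emph{succeeds} if no constraint is deficient at $(Q,\theta)$ when it ends, or if the algorithm stops during the attempt.

\begin{algorithm}[tb]
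\KwIn{A covering instance. The algorithm stops as soon as the queried set $Q$ is feasible.}
\For{$k=c_{\min},2c_{\min},4c_{\min},\dots$, where $c_{\min}=\min_ic_i$}{
  $r\gets\lceil\log_2m\rceil+1$\;
  \Repeat{no constraint is deficient at $(Q,\theta)$}{
    $B\gets8rk$\;
    Run a new charging process with $P=P^{\mathrm{LP}}$ and $\varepsilon=\frac1{8r}$ for a window of length $2B$\;
    $\theta\gets$ median level of this window\;
    Look for $x\in[0,1]^{\bar Q}$ with $\sum_ic_ix_i\le B$ and $\sum_iv_{S,i}(Q,\theta)\,x_i\ge2r$ for all $S$ deficient at $(Q,\theta)$\label{line:lp}\;
    \lIf{$x$ exists}{round it to a set $R$ by Lemma~\ref{lem:round} and query $R$}
    $r\gets2r$\;
  }
}
\caption{Polynomial-time algorithm for \minset and other covering problems.}
\label{alg:poly}
\end{algorithm}

We first describe the rounding.

\begin{lemma}\label{lem:round}
Let $r\ge\max\{1,\log_2m\}$. Given $x$ as in Line~\ref{line:lp}, we can find in polynomial time a set $R\subseteq\bar Q$ with $c(R)\le4B$ and $v_S(R)\ge r$ for all $S$ deficient at $(Q,\theta)$.
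\end{lemma}

\begin{proof}
Start with $R=\emptyset$. Let $\mathcal U$ be the set of deficient constraints with $v_S(R)<r$, and put
\[
\omega_S=\prod_{i\in R}(1-\tfrac12v_{S,i}),\qquad\Phi=\sum_{S\in\mathcal U}\omega_S .
\]
Every $S\in\mathcal U$ has $\sum_{i\notin R}v_{S,i}x_i\ge r$. So, as long as $\mathcal U\ne\emptyset$, averaging with respect to $x$ gives an item $i\notin R$ with
\[
\sum_{S\in\mathcal U}\omega_Sv_{S,i}\ge\frac{c_ir}{B}\,\Phi .
\]
We add such an item to $R$ and repeat. The left-hand side is at most $\Phi$, so $c_i\le B$. The step multiplies $\Phi$ by at most $e^{-c_ir/(2B)}$. Initially $\Phi\le m$, and $\Phi\ge2^{-r}$ while $\mathcal U\ne\emptyset$, because $1-v/2\ge2^{-v}$ on $[0,1]$. The items before the last one therefore cost at most $\frac{2B}{r}(\ln m+r\ln2)\le3B$.
\end{proof}

The next lemma is the only place in this section where the distributions enter.

\begin{lemma}\label{lem:conc}
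Condition on a history with queried set $Q$. Fix $w$, a constraint $S$ deficient at $(Q,w)$, a vector $x\in[0,1]^{\bar Q}$ and a number $g>1$. If $R$ is the set of items queried afterwards by any adaptive rule, then
\[
\PR\Bigl[\,\sum_{i\in R}v_{S,i}x_i\ge g\ \text{ and }\ L_S(Q\cup R)<w\Bigr]\le e^{1-\mu g/2}.
\]
\end{lemma}

\begin{proof}
Let $\xi_i=x_iv_{S,i}\,a_{S,i}/u_{S,i}\in[0,1]$. Since $e^{-\xi}\le1-\xi/2$ on $[0,1]$, we have $\EX[e^{-\xi_i}]\le e^{-\mu v_{S,i}x_i/2}$. By independence, this also holds conditionally on everything observed before $i$ is queried. Induction over the queries gives
\[
\EX\Bigl[\exp\sum_{i\in R}\bigl(\tfrac\mu2v_{S,i}x_i-\xi_i\bigr)\Bigr]\le1 .
\]
On the event in the statement, $v_S(\bar Q)\ge g>1$, so Lemma~\ref{lem:basic}(b) implies $\sum_{i\in R}\xi_i<1$. The exponent then exceeds $\mu g/2-1$, and Markov's inequality applies.
\end{proof}

We now show that attempts with enough redundancy usually succeed. The difficulty is that the median level was attained at an earlier time, and that the items witnessing this may have been queried since. We show that, for most times, a constraint that has lost many of these items has also reached the level.

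\begin{lemma}\label{lem:attempt}
Let $r^*=\frac2\mu\ln(33m)$. Conditionally on any previous history, an attempt with $r\ge r^*$ succeeds with probability at least $\frac34$.
\end{lemma}

\begin{proof}
For a time $s$ in the window, take a point that witnesses that $\ell(Q_s)$ is spread, and let $x^s$ be $8r$ times this point. Write $v^s_{S,i}=v_{S,i}(Q_s,\ell(Q_s))$. Then $x^s\in[0,1]^{\bar Q_s}$ has cost at most $B$, and
\[
\sum_iv^s_{S,i}x^s_i\ge4r\qquad\text{for all $S$ deficient at }(Q_s,\ell(Q_s)).
\]
Let $Q'$ be the queried set when the window ends or the algorithm stops. Call $s$ \emph{spoiled} if some $S$ deficient at $(Q_s,\ell(Q_s))$ satisfies
\[
\sum_{i\in Q'\setminus Q_s}v^s_{S,i}x^s_i\ge2r\qquad\text{and}\qquad L_S(Q')<\ell(Q_s).
\]
Times after the algorithm has stopped are not spoiled. The vector $x^s$ depends only on the history up to time $s$. By Lemma~\ref{lem:conc}, each fixed $s$ is therefore spoiled with probability at most $me^{1-\mu r}$. By Fubini's theorem and Markov's inequality, the probability that at least half of the window is spoiled is at most $2me^{1-\mu r}$.

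Suppose that less than half of the window is spoiled and that the algorithm has not stopped. Then there is an unspoiled time $s$ with $\ell(Q_s)\ge\theta$. Let $S$ be deficient at $(Q',\theta)$. By Lemma~\ref{lem:basic}(c), it is deficient at $(Q_s,\ell(Q_s))$, and $L_S(Q')<\theta\le\ell(Q_s)$. Since $s$ is not spoiled,
\[
\sum_{i\notin Q'}v_{S,i}(Q',\theta)\,x^s_i\ge\sum_{i\notin Q'}v^s_{S,i}x^s_i\ge4r-2r=2r .
\]
So the restriction of $x^s$ to the unqueried items is a solution for Line~\ref{line:lp}.

Whenever Line~\ref{line:lp} has a solution, the algorithm queries a set $R$ with $v_S(R)\ge r$ for all deficient $S$. Apply Lemma~\ref{lem:conc} to the history at the end of the window, with the all-ones vector and $g=r$. It shows that some constraint remains deficient with probability at most $me^{1-\mu r/2}$. Altogether, the attempt fails with probability at most $3me^{1-\mu r/2}\le3e/33<1/4$.
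\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a realization with $\OPT\le k$, and consider an attempt of round $k$. By Lemma~\ref{lem:charging}, we have $\ell(Q_s)<w^*$ for a total time of at most $k/\varepsilon=B$, which is half of the window. So $\theta\ge w^*$ by~\eqref{eq:median}, and a successful attempt makes $Q$ feasible. It follows that round $k$ is started only if $\OPT>k/2$. This includes the first round, which is started only if $\OPT\ge c_{\min}$. For every realization, the guesses of the started rounds thus sum to at most $4\,\OPT$.

An attempt costs at most $2B+4B=48rk$. Let $\hat r$ be the first number in the doubling sequence of redundancies that is at least $r^*$. The sequence starts below $r^*$, so $\hat r<2r^*$. The earlier redundancies sum to less than $\hat r$. By Lemma~\ref{lem:attempt}, the redundancy $2^j\hat r$ is tried with probability at most $4^{-j}$. Conditionally on being started, round $k$ therefore has expected cost at most $48k\cdot3\hat r\le288\,r^*k$. Summing over the rounds gives
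\[
\EX[\ALG]\le288\,r^*\sum_kk\cdot\PR[\text{round $k$ is started}]\le1152\,r^*\,\EX[\OPT].
\]

It remains to bound the running time. If $r\ge n$, then a point with coordinates at most $\frac1{8r}$ cannot satisfy the inequality of any deficient constraint. In this case no constraint is deficient at any $(Q_s,\ell(Q_s))$, and the attempt succeeds by Lemma~\ref{lem:basic}(c). So each round has $\bigO(\log n)$ attempts. There are polynomially many rounds, since $\OPT\le c([n])$. In each attempt, the rates change at most $n$ times, and we simulate the process by jumping from one query to the next. The rates come from linear programs that do not involve the charges. Each jump therefore adds only polynomially many bits to a common denominator of the charges.
\end{proof}

\section{\minset with Unlimited Running Time}\label{sec:exp}

Let $\rho(m,\tau)$ be the best competitive ratio of a deterministic algorithm, with unlimited running time, on the \minset instances with at most $m$ sets and balancing parameter at least $\tau$. The algorithm may depend on $m$ and $\tau$.

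\begin{theorem}\label{thm:exp}
For all $m\ge m_0$ and $\tau\in(0,1]$,
\[
\rho(m,\tau)=\Theta\Bigl(\frac{\ln m}{\ln(1/\delta)}\Bigr),\qquad\text{where }\ \delta=\max\Bigl\{1-\tau,\frac1{\ln m}\Bigr\}.
\]
\end{theorem}

The lower bound is Theorem~\ref{thm:lb-random} if $\delta=1-\tau$, and Theorem~\ref{thm:lb-det} otherwise. If $\delta>10^{-8}$, then $\ln(1/\delta)=\bigO(\tau)$, and the upper bound follows from Theorem~\ref{thm:main}. So we assume $\delta\le10^{-8}$ from now on, and set
\[
r=\Bigl\lceil\frac{2\ln m}{\ln(1/\delta)}\Bigr\rceil,\qquad\lambda=\frac4{\sqrt\delta}.
\]
Since $1/\ln m\le\delta$, we have $1/r\le\frac12\delta\ln(1/\delta)$. Consequently,
\begin{equation}\label{eq:params}
\frac{154}{r}+10\delta\le\delta\bigl(77\ln(1/\delta)+10\bigr)\le\frac1\lambda .
\end{equation}

We show that Algorithm~\ref{alg:exp} is $\bigO(r)$-competitive on covering instances with unit costs. It uses many short windows. After each of them, it spends only $\bigO(k)$ queries to raise almost all constraints to the median level. Here ``almost all'' refers to multiplicative weights that favor the constraints left behind in earlier windows. We say that a constraint \emph{misses} a window if its weight is increased in Line~\ref{line:miss}.

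\begin{algorithm}[tb]
\KwIn{A covering instance with unit costs. The algorithm stops as soon as $Q$ is feasible.}
\For{$k=1,2,4,\dots$}{
  Start a new charging process with $P=P^{\mathrm{IP}}$ and $\varepsilon=1/r$, and set $\omega_S\gets1$ for all $S\in\fs$\;
  \For{$j=1,\dots,4r$}{
    Continue the process for a window of length $k$, and let $\theta$ be its median level\;
    Choose $R\subseteq\bar Q$ with $|R|\le18k$ to minimize the total weight of the constraints that are deficient at $(Q,\theta)$ and have $v_S(R)<4$\label{line:choose}\;
    Query $R$ and add it to $Q$\;
    Multiply $\omega_S$ by $\lambda$ for every $S$ that is still deficient at $(Q,\theta)$\label{line:miss}\;
  }
}
\caption{Algorithm for $\tau$ close to one.}
\label{alg:exp}
\end{algorithm}

\begin{lemma}\label{lem:window}
Conditionally on the history before a window, the constraints that miss it have, in expectation, at most a $1/\lambda$ fraction of the total weight.
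\end{lemma}

\begin{proof}
Normalize the total weight to one. Call item $i$ \emph{low} for $S$ if $a_{S,i}<\frac12u_{S,i}$, which has probability at most $\delta$. By Lemma~\ref{lem:basic}(b), a constraint deficient at $(Q,w)$ reaches $w$ once we query items that are not low for it and have total contribution at least $2$.

\textbf{A candidate set for each time.}
Fix a time $s$ in the window, and take deficiency and contributions at $(Q_s,\ell(Q_s))$. Since $\ell(Q_s)$ is spread for the integer hull, there is a distribution on sets $O\subseteq\bar Q_s$ such that $|O|\le k$, every deficient $S$ has $v_S(O)\ge\frac12$, and $\PR[i\in O]\le1/r$ for all $i$. Draw $O_1,\dots,O_{18}$ independently from it.

Fix a deficient $S$, and scale down the contributions within each $O_j$ so that they sum to exactly $\frac12$. The scaled contribution of the items of $O_j$ that also occur in an earlier sample has expectation at most $(j-1)/(2r)$. These losses sum to at most $77/r$ in expectation. By Markov's inequality, $v_S(O_1\cup\dots\cup O_{18})<8$ has probability at most $77/r$. Hence there is a set $R_s\subseteq\bar Q_s$ with $|R_s|\le18k$ such that the deficient constraints with $v_S(R_s)<8$ have weight at most $77/r$. We call these constraints \emph{thin}. The set $R_s$ can be chosen as a function of the history up to time $s$.

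For every other deficient $S$, scale down the contributions within $R_s$ so that they sum to exactly $8$. Call $S$ \emph{unlucky} if its low items in $R_s$ have scaled contribution more than $2$. This has probability at most $4\delta$. Let $\Gamma_s$ be the weight of the thin or unlucky constraints, with $\Gamma_s=0$ if the algorithm has stopped by time $s$. Then $\EX[\Gamma_s]\le77/r+4\delta$.

\textbf{The set chosen by the algorithm.}
If the algorithm stops during the window, then no constraint misses it. Otherwise, let $Q'$ be the queried set at the end of the window, and take any $s$ with $\ell(Q_s)\ge\theta$. Let $S$ be deficient at $(Q',\theta)$ and neither thin nor unlucky at time $s$. As $L_S(Q')<\ell(Q_s)$, the items of $R_s\cap Q'$ that are not low have scaled contribution less than $2$. The low ones have at most $2$. By Lemma~\ref{lem:basic}(c), the set $R_s\setminus Q'$ therefore contributes at least $4$ to $S$ at $(Q',\theta)$.

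Thus the minimum in Line~\ref{line:choose} is at most $\Gamma_s$ for every $s$ with $\ell(Q_s)\ge\theta$. These times fill at least half of the window. The minimum is therefore at most twice the average of $\Gamma_s$ over the window, and its expectation is at most $154/r+8\delta$.

Finally, condition on the history at the end of the window, and consider a deficient $S$ with $v_S(R)\ge4$. Scale down the contributions within $R$ so that they sum to $4$. If $S$ misses the window, then its low items in $R$ have scaled contribution more than $2$, which has probability at most $2\delta$. The lemma now follows from~\eqref{eq:params}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Condition on the history before round $k$, and freeze the weights when the algorithm stops. By Lemma~\ref{lem:window}, each window at most doubles the expected total weight. At the end of the round, this expectation is at most $16^rm$.

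Suppose that $\OPT\le k$ and that the round ends with an infeasible set $Q$. By Lemma~\ref{lem:charging}, we have $\ell(Q_s)<w^*$ for a total time of at most $rk$. By~\eqref{eq:median}, at least $2r$ of the $4r$ windows have $\theta\ge w^*$. Some constraint is deficient at $(Q,w^*)$, and by Lemma~\ref{lem:basic}(c) it has missed all these windows. Its weight is therefore at least
\[
\lambda^{2r}=16^r\delta^{-r}\ge16^rm^2 .
\]
By Markov's inequality, this event has probability at most $1/m\le1/8$.

Let $p_j$ be the probability that round $k=2^j$ is started. We have shown that
\[
p_{j+1}\le\PR[\OPT>2^j]+\tfrac18p_j ,
\]
and clearly $p_0\le\EX[\OPT]$. Since $\OPT\le n$, the sum $\Sigma=\sum_j2^jp_j$ is finite. Using $\sum_{j:\,2^j<\OPT}2^{j+1}\le4\,\OPT$, we obtain $\Sigma\le5\EX[\OPT]+\frac14\Sigma$. Round $k$ costs at most $4r(k+18k)=76rk$. Hence $\EX[\ALG]\le76r\,\Sigma=\bigO(r)\cdot\EX[\OPT]$.
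\end{proof}

\section{Final Remarks}

For deterministic algorithms, the competitive ratio of \minset is now known up to a constant factor for every $\tau$, both in polynomial time (assuming $\mathrm{P}\ne\mathrm{NP}$) and with unlimited time. For $\tau\le1-1/\ln m$, neither randomization nor knowledge of the distributions improves on the ratio of Theorem~\ref{thm:exp} by more than a constant factor. We do not know whether randomization helps for larger $\tau$ and unlimited time, since the proof of Theorem~\ref{thm:lb-det} fits the values to a deterministic algorithm.

The instances of Theorem~\ref{thm:lb-random} use two-point distributions, and their intervals occur in many sets. It remains open which ratio is possible with unlimited time for uniform distributions, and how the ratio depends on the largest number of sets that share an interval. Our results also do not address the implicitly given set families of exponential size that were proposed for study in~\cite{MS23}.

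\end{document}
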